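\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\B{{\mathbb B}}
\def\OO{\mathscr{O}}
\newcommand{\MG}{\mathcal{M}^{\mathrm{GIT}}}
\newcommand{\MK}{\mathcal{M}^{\mathrm{K}}}
\newcommand{\XB}{\overline{\B^5/\Gamma}^{\mathrm{BB}}}
\newcommand{\XT}{\overline{\B^5/\Gamma}^{\mathrm{tor}}}
\newcommand{\wX}{\widetilde{X}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}

\begin{document}

\title[The prime 7 and the moduli space of 8 points]
{The prime 7 and the moduli space of 8 points on $\mathbb{P}^1$}
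\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hulek and Maeda showed that the Deligne-Mostow isomorphism for 8 unordered points on $\P^1$ induces no morphism, in either direction, between the Kirwan blow-up and the toroidal compactification. We give a short proof: the Cartier index of the boundary divisor is a multiple of $7$ on the first space and prime to $7$ on the second. The same prime, together with one intersection number, shows that the two spaces are not $K$-equivalent. The index argument also applies to 6 and 12 points.
\end{abstract}

\maketitle

\section{Introduction}
Hulek and Maeda \cite{HM25} discovered that the Kirwan blow-up and the toroidal compactification of the moduli space of 8 unordered points on $\P^1$ are different varieties. This followed the corresponding result of Casalaina-Martin-Grushevsky-Hulek-Laza \cite{CMGHL24} for cubic surfaces. In this paper we show that the difference can be read off from the definitions of the two spaces. The Kirwan boundary contains a point with a symmetry of order $7$, and a lattice of rank $4$ over the Gaussian integers is too small to have such a symmetry.

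\subsection{Main results}
Let $\MG=\P^8/\!/\SL_2(\C)$ be the GIT quotient of the space of binary octics. Deligne-Mostow theory \cite{DM86, Ko07} identifies it with the Baily-Borel compactification of a ball quotient $\B^5/\Gamma$. Writing $\phi$ for this isomorphism, $f$ for the Kirwan blow-up and $\pi$ for the contraction of the toroidal boundary, we obtain a birational map $g$:
\[\begin{tikzcd}
\MK \arrow[r, dashed, "g"] \arrow[d, "f"] & \XT \arrow[d, "\pi"] \\
\MG \arrow[r, "\phi"] & \XB.
\end{tikzcd}\]
Our main purpose is to give a new proof of \cite[Theorem 1.1]{HM25}.

\begin{thm}\label{main:lift}
Neither $g$ nor $g^{-1}$ is a morphism. In other words, there is no morphism $\MK\to\XT$ lifting $\phi$, and no morphism $\XT\to\MK$ lifting $\phi^{-1}$.
\end{thm}

This says nothing about other birational maps between the two spaces. Normal projective $\Q$-Gorenstein varieties are \textit{$K$-equivalent} if their canonical divisors have $\Q$-linearly equivalent pullbacks to some common resolution. With little additional work we also obtain \cite[Theorem 1.3]{HM25}.

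\begin{thm}\label{main:K}
There is no $K$-equivalence between $\MK$ and $\XT$. In particular, there is no isomorphism between them.
\end{thm}

The proof of Theorem \ref{main:lift} in \cite{HM25} compares how the discriminant meets the boundary in the two spaces. It uses the equation of the discriminant in a Luna slice, the identification of the toroidal compactification of the ordered moduli space with a Hassett space \cite{GKS21}, the action of $\mathfrak{S}_8$ on its boundary, and the second Betti numbers. The later papers \cite{HKM24, HM25b} treat other Deligne-Mostow varieties by the same comparison. For one direction there is also an argument via the minimal model program \cite[Subsection 4.3]{HM25}. For Theorem \ref{main:K}, the paper \cite{HM25} uses in addition an automorphic form of Kond\={o}. We need none of these tools.

\subsection{Outline of the proof of Theorem \ref{main:lift}}
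Let $\Delta\subset\MK$ and $T\subset\XT$ be the boundary divisors. The direction $x^7y+y^8$, normal to the orbit of $x^4y^4$, is multiplied by a primitive seventh root of unity under an element of the stabilizer of $x^4y^4$. Hence $m\Delta$ can only be Cartier if $7$ divides $m$. On the other side, a neighbourhood of $T$ is the quotient of a manifold by a finite subgroup of $\GL_1(\Z[i])\times\GL_4(\Z[i])$. The order of such a group is prime to $7$, and so is the Cartier index of $T$. Thus $g$ is not an isomorphism, and $\Q$-factoriality finishes the proof.

This last step is taken from \cite{CMGHL24}. The idea of separating the top self-intersection numbers of the canonical divisors by their denominators, which we use for Theorem \ref{main:K}, also comes from there, and it is applied with the prime $5$ in \cite{HM25}; see Remark \ref{rem:five}. A toric computation of $\Delta^5$ is suggested in \cite[Remark 4.7]{HM25}. Its analogue for cubic surfaces was carried out in \cite{CMGH24}, where a factor $7$ appears in the denominator as well. Our contribution is to use the Cartier index of the boundary as the obstruction, and to control the toroidal side by the classical crystallographic restriction alone.

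\subsection{Organization of the paper}
Section \ref{sec:prep} recalls the two constructions. Theorem \ref{main:lift} is proved in Section \ref{sec:lift} and Theorem \ref{main:K} in Section \ref{sec:K}. Section \ref{sec:other} deals with 6 and 12 points. We work over $\C$, and cite \cite{HM25} and \cite{HKM24} by their arXiv numbering.

\section{GIT and ball quotients}\label{sec:prep}

\subsection{The Kirwan blow-up}\label{subsec:Kirwan}
The group $G=\SL_2(\C)/\{\pm1\}$ acts on the space $V$ of binary octics. We use the basis
\[e_k=x^{4+k}y^{4-k}\qquad(-4\leq k\leq 4),\]
with coordinates $z_k$, and identify the diagonal torus of $G$ with $\C^\times$ so that $t\cdot e_k=t^ke_k$. Let $X\subset\P(V)$ be the semi-stable locus. The only closed orbit in $X$ which is not stable is $O=G\cdot[e_0]$; see \cite[Chapter 4]{MFK94}. Let $c\in\MG$ be its image.

The stabilizer $R$ of $[e_0]$ is generated by $\C^\times$ and the involution $\sigma:e_k\mapsto e_{-k}$. The tangent space of $O$ at $[e_0]$ is spanned by $e_{\pm1}$, so the normal space is the $R$-module
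\[N=\langle e_{\pm2},e_{\pm3},e_{\pm4}\rangle.\]

Kirwan's construction \cite{Ki85} runs as follows. One blows up $X$ along $O$, linearizes by the pullback of $\OO(d)$ minus the exceptional divisor for $d\gg0$, and takes the semi-stable locus $\wX$. A point of the fibre $\P(N)$ over $[e_0]$ lies in $\wX$ exactly when it is semi-stable for the linear action of $\C^\times$ on $N$ \cite[Section 7]{Ki85}. These points form the open set
\[P=\{[z]\in\P(N)\mid (z_2,z_3,z_4)\neq0\ \text{and}\ (z_{-2},z_{-3},z_{-4})\neq0\}.\]
All points of $\wX$ are stable, and the Kirwan blow-up is the geometric quotient
\[q:\wX\to\MK=\wX/G.\]
It is a projective variety with finite quotient singularities, hence normal and $\Q$-factorial. The exceptional divisor of $\wX$ is $E=G\times^RP$, and $\OO(E)|_P$ is the tautological bundle $\OO(-1)$ with its natural $R$-action. The image $\Delta=q(E)=f^{-1}(c)$ is a prime divisor, and $f$ is an isomorphism outside $\Delta$.

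\subsection{The toroidal compactification}\label{subsec:tor}
From Deligne-Mostow theory we use only the following statement \cite{DM86}, \cite[Theorem 4.6]{Ko07}. The group $\Gamma$ is the unitary group of a Hermitian $\Z[i]$-lattice $L$ of signature $(1,5)$, and the isomorphism $\phi$ takes $c$ to the only cusp of $\XB$.

We recall the construction of $\XT$ from \cite[Chapter III]{AMRT10}; see \cite{Be12} for the case of the ball. The cusp is represented by a primitive isotropic sublattice $I\subset L$ of rank $1$, and $\Lambda=I^\perp/I$ is definite of rank $4$. Let $\Gamma_I\subset\Gamma$ be the stabilizer of $I$, and let $W$ and $F$ be the kernel and the image of
\[\Gamma_I\to\GL(I)\times\U(\Lambda).\]
Then $F$ is finite and $W$ is a discrete Heisenberg group, with centre $Z\cong\Z$.

The quotient by $Z$ of a small horoball at $I$ is a bundle of punctured discs over $\C^4$, and one fills in the zero section. The group $W/Z$ acts freely on the resulting manifold, since it acts on the base $\C^4$ as a lattice of translations. The quotient is therefore a complex manifold $Y$, namely a disc bundle over a compact complex torus. By definition, $\XT$ is obtained by gluing $Y/F$ to $\B^5/\Gamma$, and the boundary $T$ is the image of the zero section. In particular, $T$ is a prime divisor. The variety $\XT$ is projective with finite quotient singularities, hence normal and $\Q$-factorial, and $g$ restricts to an isomorphism
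\begin{equation}\label{eq:interior}
\MK\setminus\Delta\cong\XT\setminus T.
\end{equation}

\section{Non-extendability of the Deligne-Mostow isomorphism}\label{sec:lift}

\subsection{The index of the boundary in the Kirwan blow-up}
We first check that $q$ is not ramified along $E$.

\begin{lem}\label{lem:generic}
A general point of $E$ has trivial stabilizer, and $q^*\Delta=E$.
\end{lem}
\begin{proof}
Take $[z]\in P$ with all six coordinates non-zero. Its stabilizer lies in $R$. If $t\in\C^\times$ fixes $[z]$, then $t^2=t^3$, so $t=1$. If $t\sigma$ fixes $[z]$, then $z_2/z_{-2}$, $z_3/z_{-3}$, $z_4/z_{-4}$ is a geometric progression, which is false for general $z$. On the locus of points with trivial stabilizer $q$ is a principal bundle \cite[Proposition 0.9]{MFK94}, so $q^*\Delta$ is reduced.
\end{proof}

\begin{prop}\label{prop:Kirwan}
If $m\Delta$ is a Cartier divisor, then $7$ divides $m$.
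\end{prop}
\begin{proof}
Let $\zeta\in\C^\times$ be a primitive seventh root of unity. As $\zeta^{-4}=\zeta^3$, we have
\[\zeta\cdot(e_3+e_{-4})=\zeta^3(e_3+e_{-4}).\]
So $\zeta$ fixes the point $p=[e_3+e_{-4}]\in P$ and acts by $\zeta^{3m}$ on the fibre of $\OO(mE)$ at $p$. By Lemma \ref{lem:generic}, a local generator of $\OO(m\Delta)$ at $q(p)$ pulls back to an invariant local generator of $\OO(mE)$ at $p$. Hence $\zeta^{3m}=1$.
\end{proof}

\subsection{The index of the boundary in the toroidal compactification}

\begin{prop}\label{prop:tor}
There is a positive integer $m$, prime to $7$, such that $mT$ is a Cartier divisor.
\end{prop}
\begin{proof}
We take $m=|F|$. Being Cartier can be tested analytically, so we may work on $Y/F$. The pullback of $T$ to the manifold $Y$ is an $F$-invariant Cartier divisor. Let $s$ be a local equation for it at a point with stabilizer $F'\subset F$. Then $\prod_{\gamma\in F'}\gamma^*s$ is $F'$-invariant and descends to a local equation for $|F'|\,T$. Thus $mT$ is Cartier.

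If $7$ divided $m$, then $F$ would contain an element of order $7$. Since $\GL(I)=\Z[i]^\times$ has order $4$, this element would act non-trivially on $\Lambda$ and so have a primitive seventh root of unity $\zeta$ as an eigenvalue. Its characteristic polynomial on $\Lambda$ has degree $4$ and coefficients in $\Q(i)$. This is impossible, because $[\Q(i,\zeta):\Q(i)]=6$.
\end{proof}

\subsection{Proof of Theorem \ref{main:lift}}\label{subsec:proof}
Suppose that $g$ or $g^{-1}$ is a morphism, and call this morphism $\psi$. It is surjective, so by \eqref{eq:interior} it maps one boundary onto the other. Both boundaries are prime divisors, and hence $\psi$ contracts no divisor. The exceptional locus of a projective birational morphism onto a normal $\Q$-factorial variety has pure codimension one \cite[Corollary 2.63]{KM98}, so the exceptional locus of $\psi$ is empty. Therefore $g$ is an isomorphism taking $\Delta$ to $T$. This contradicts Propositions \ref{prop:Kirwan} and \ref{prop:tor}.\qed

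\section{Canonical bundles}\label{sec:K}

\subsection{Computations on the Kirwan blow-up}
For Theorem \ref{main:K} we need to know that the prime $7$ is also visible numerically.

\begin{prop}\label{prop:number}
We have $\Delta^5=13/420$.
\end{prop}
\begin{proof}
We use rational intersection theory on smooth proper Deligne-Mumford stacks \cite{Vi89}. By Lemma \ref{lem:generic}, the map $[\wX/G]\to\MK$ has degree $1$ and $\Delta$ pulls back to $[E/G]=[P/R]$, whose normal bundle is $\OO(-1)$. The toric orbifold $[P/\C^\times]$ has dimension $4$ and is a double cover of $[P/R]$. If $h$ denotes the class of $\OO(1)$ on it, then
\[\Delta^5=\tfrac12(-h)^4=\tfrac12h^4.\]

The divisor $\{z_k=0\}$ has class $h+ku$, where $u$ is the class of the line bundle defined by the identity character of $\C^\times$. By the definition of $P$,
\[(h+2u)(h+3u)(h+4u)=0=(h-2u)(h-3u)(h-4u).\]
Adding and subtracting gives $h^3+26hu^2=0$ and $9h^2u+24u^3=0$. Hence
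\[h^4=-26\,h^2u^2,\qquad 144\,u^4=-54\,h^2u^2.\]
The four divisors $\{z_{\pm3}=0\}$, $\{z_{\pm4}=0\}$ meet transversally in the orbit of $[e_2+e_{-2}]$, whose stabilizer in $\C^\times$ has order $4$. Therefore
\[\tfrac14=(h^2-9u^2)(h^2-16u^2)=(-26-25-54)\,h^2u^2.\]
It follows that $h^2u^2=-1/420$ and $h^4=13/210$.
\end{proof}

The next lemma is an instance of the canonical bundle formula for Kirwan blow-ups in \cite[Section 6]{CMGHL24}. We give a direct proof.

\begin{lem}\label{lem:canonical}
There is a rational bicanonical form $\eta$ on $\MK$ with divisor $D+10\Delta$, where the support of $D$ is disjoint from $\Delta$.
\end{lem}
\begin{proof}
We claim that $G$ acts freely on $\wX$ outside a subset of codimension at least $2$. By Lemma \ref{lem:generic} it suffices to consider $\wX\setminus E\subset\P(V)$, where all stabilizers are finite. The non-trivial elements of finite order in $G$ form countably many conjugacy classes, each of dimension $2$ and each containing some $t\in\C^\times\setminus\{1\}$. Since $t^k\neq t^{k+1}$, the eigenspaces of $t$ in $V$ have dimension at most $5$. So the points of $\wX\setminus E$ with non-trivial stabilizer form a set of dimension at most $4+2=6$. As $\dim\wX=8$, the claim follows.

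Let $\Omega$ be a generator of the trivial bundle $\omega_{\P(V)}(9)$. It is invariant, as $G$ has no non-trivial characters. Let
\[J=\sum_{k=-4}^{4}(-1)^k\binom{8}{4+k}^{-1}z_kz_{-k}\]
be the classical quadratic invariant of binary octics. Since $J(e_0)\neq0$, the invariant rational bicanonical form $\Omega^{\otimes2}/J^9$ has neither zeros nor poles near $O$. The codimension of $O$ is $6$, so the divisor of this form on $\wX$ is the sum of $10E$ and an invariant divisor disjoint from $E$.

On the free locus $q$ is a principal bundle. Contraction with a generator of the trivial $G$-module $\bigwedge^3\mathrm{Lie}(G)$ identifies $\omega_{\wX}$ equivariantly with $q^*\omega_{\MK}$ there. Our form thus descends to a form $\eta$ on $\MK$. By the claim and Lemma \ref{lem:generic}, its divisor is as stated.
\end{proof}

\subsection{Proof of Theorem \ref{main:K}}
By the projection formula, $K$-equivalent fivefolds have the same value of $K^5$. Take $\eta$ and $D$ as in Lemma \ref{lem:canonical}. The support of $D$ is a compact subset of the common open set \eqref{eq:interior}. Hence $D$ is also a divisor on $\XT$, it is disjoint from $T$, and $D^5$ has the same value on both varieties. The divisor of $\eta$ on $\XT$ is $D+bT$ for some $b\in\Z$. Using Proposition \ref{prop:number} we obtain
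\[2^5\Bigl(K_{\MK}^5-K_{\XT}^5\Bigr)=(D+10\Delta)^5-(D+bT)^5=10^5\cdot\frac{13}{420}-b^5\,T^5.\]
In lowest terms, the first term on the right has denominator $21$. The denominator of the second is prime to $7$, since $(mT)^5\in\Z$ for $m$ as in Proposition \ref{prop:tor}. So the difference is not zero.\qed

\begin{rem}\label{rem:five}
The denominator of $\Delta^5$ is also divisible by $5$. This disagrees with \cite[Proposition 3.7]{HM25}, which asserts that no point of $\Delta$ has a stabilizer of order divisible by $5$, and which enters the proof of Theorem \ref{main:K} given there. That proposition overlooks the point $[e_2+e_{-3}]\in P$, which is fixed by the fifth roots of unity. In the coordinates of \cite{HM25}, this is a point at which only $U_0$ and $T_1$ are non-zero. As we have just seen, the theorem itself is not affected.
\end{rem}

\section{Other cases of the Deligne-Mostow list}\label{sec:other}
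For $n=3$ and $n=6$, the GIT quotient of binary forms of degree $2n$ is the Baily-Borel compactification of a ball quotient defined by a lattice of signature $(1,2n-3)$ over the Eisenstein integers. Again there is one cusp, and it corresponds to $x^ny^n$; see \cite[Section 6]{HM25}, \cite{HKM24} and the references given there. The analogue of Theorem \ref{main:lift} is stated in \cite[Section 6]{HM25} for 6 points and proved in \cite[Theorem 1.4]{HKM24} for 12 points.

Both cases follow from the argument of Section \ref{sec:lift}, with $7$ replaced by the prime $\ell=2n-1\in\{5,11\}$. The normal space now has weights $\pm2,\dots,\pm n$. The stabilizer of a general point of $P$ meets $\C^\times$ trivially, so it has order at most $2$, and $q^*\Delta$ is $E$ or $2E$. A primitive $\ell$-th root of unity $\zeta$ multiplies $e_{n-1}+e_{-n}$ by $\zeta^{n-1}\neq1$. Hence $\ell$ divides the Cartier index of $\Delta$.

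On the other side, $\GL(I)$ has order $6$ and $\Lambda$ has rank $2n-4$, whereas $\zeta$ has degree $2n-2$ over $\Q(\sqrt{-3})$. Hence $\ell$ does not divide the Cartier index of $T$, and Subsection \ref{subsec:proof} applies unchanged.

\end{document}
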